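\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Eb}{\mathbb E}
\newcommand{\T}{\mathcal T}
\newcommand{\ue}{\mathsf e}
\newcommand{\sK}{\mathsf K}
\newcommand{\sJ}{\mathsf J}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}

\title{Sharp asymptotics for the lace expansion recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lace expansion leads to a convolution recursion, whose solution was shown by van der Hofstad and Slade to be asymptotically Gaussian for spread-out models. We determine the solution at every value of the Fourier variable, with errors of optimal order. No moment condition is needed, and an infrared bound can take the place of the small parameter. For the nearest-neighbour self-avoiding walk in every dimension $d\ge5$, we obtain a pointwise local central limit theorem with Gaussian tails, the asymptotic number of self-avoiding polygons, and the leading correction to $c_n\sim A\mu^n$. We also prove a pointwise local central limit theorem for critical spread-out oriented percolation above $4+1$ dimensions.
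\end{abstract}

\section{The lace expansion}

\subsection{The recursion relation}

For self-avoiding walks and oriented percolation, the lace expansion determines the Fourier transform $f_n$ of the two-point function at time $n$ by $f_0=1$ and
\begin{equation}\label{rec}
f_n(k;z)=\sum_{m=1}^n g_m(k;z)f_{n-m}(k;z)+e_n(k;z)\qquad(n\ge1).
\end{equation}
Here $k\in[-\pi,\pi]^d$, $z>0$, and all functions are real. The first coefficients are $g_1=z\hat D$ and $e_1=0$, where $D$ is an even probability distribution on $\Z^d$ and $\hat D(k)=\sum_xD(x)e^{ik\cdot x}$. We write
\[
a(k)=1-\hat D(k),\qquad \sigma^2=\sum_x|x|^2D(x).
\]
If the other coefficients vanish, then $f_n=z^n\hat D^n$, which describes a random walk with critical point $z=1$. In the two models just mentioned they decay like $m^{-\theta}$, with $\theta=d/2$.

Building on \cite{HHS98}, van der Hofstad and Slade \cite{HS02} analysed \eqref{rec} by induction for $\theta=d/2>2$. Van der Hofstad, Holmes and Slade \cite{HHS08} extended the analysis to all $\theta>2$. Both papers assume that $D$ is spread out over a large distance $L$, which provides a small parameter $\beta$, and that $D$ has $2+2\epsilon$ moments. They find a critical point $z_c$ at which
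\begin{gather}
f_n\big(k/\sqrt{v\sigma^2n}\big)=Ae^{-|k|^2/2d}\big[1+O(|k|^2n^{-\delta})+O(n^{2-\theta})\big],\label{old1}\\
-\nabla^2f_n(0)/f_n(0)=v\sigma^2n\big[1+O(\beta n^{-\delta})\big].\label{old2}
\end{gather}
Here $\delta<1\wedge\epsilon\wedge(\theta-2)$, and $|k|^2$ is at most a small multiple of $\log n$. A local central limit theorem is also proved in \cite{HS02}, for averages over boxes whose size tends to infinity. Related recursions have been studied in $x$-space by a fixed point method, again with a small parameter \cite{BR01,ABR16}.

We give an asymptotic formula valid for all $k$, and show that its errors have the best possible order. We also remove the small parameter and, in the two models, the averaging. This allows us to treat the nearest-neighbour self-avoiding walk down to $d=5$.

The method is to divide the generating function of the coefficients by a suitable linear factor. The quotient is then inverted in a weighted convolution algebra whose weight depends on $k$. Such algebras are classical in renewal theory \cite{CNW73}, and sequence spaces were applied to the lace expansion in \cite{BR01}. What we need here is uniformity as $k\to0$.

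\subsection{Assumptions on the recursion relation}

Fix $\theta>2$. We often omit $z$ from the notation. Norms of functions of $k$ are taken with respect to $(2\pi)^{-d}d^dk$, and $C,c$ denote positive constants which may change from line to line. Let
\[
F_k(s)=1-\sum_{m\ge1}g_m(k)s^m,\qquad E_k(s)=1+\sum_{m\ge1}e_m(k)s^m,
\]
so that \eqref{rec} reads $\sum_nf_n(k)s^n=E_k(s)/F_k(s)$. The basic bounds on the coefficients are
\begin{equation}\label{G}
\begin{gathered}
|g_m(k)|,\ |e_m(k)|\le\beta m^{-\theta},\\
|g_m(k)-g_m(0)|,\ |e_m(k)-e_m(0)|\le\beta a(k)m^{1-\theta}.
\end{gathered}
\end{equation}

The first assumption concerns one value of $z$, and does not ask that $\beta$ be small. It involves a constant $M\ge1$ and a set $\T\subset[-\pi,\pi]^d$ containing $0$. Proper subsets are allowed in order to accommodate periodic walks.

\smallskip\noindent{\bf Assumption C.}
For some $\beta\le M$, \eqref{G} holds for all $m\ge2$ and $k\in\T$. Moreover $F_0(1)=0$, and
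\begin{equation}\label{IR}
|F_k(s)|\ge M^{-1}\big(|1-s|+a(k)\big)\qquad(k\in\T,\ |s|\le1).
\end{equation}

When a small parameter is available, Assumption~C will be deduced from the next assumption. It refers to the bounds
\begin{equation}\label{F}
|f_m(k)|\le K\Big[e^{-ma(k)/K}+\frac{m^{2-\theta}}{(1+ma(k))^2}\Big],\qquad
|f_m(k)-f_m(0)|\le Kma(k).
\end{equation}

\smallskip\noindent{\bf Assumption I$(K,\beta)$.}
Let $n\ge1$, and let $I\subset[1-\beta,1+\beta]$ be any interval such that \eqref{F} holds for $z\in I$, all $k$, and $1\le m\le n$. Then, for $2\le m\le n+1$, \eqref{G} holds for $z\in I$ and all $k$, and $g_m(0;\cdot)$ is continuous on $I$.

\smallskip
The last assumption is used only to put the result in Gaussian form.

\smallskip\noindent{\bf Assumption R.}
The set $\T$ contains a neighbourhood of $0$, $\sigma^2<\infty$, and each $g_m$ is twice differentiable at $k=0$. For some $\epsilon\in(0,1]$ and all $k\in\T$, we have $a(k)\ge c|k|^2$, $a(k)=\sigma^2|k|^2/2d+O(|k|^{2+2\epsilon})$, and
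\begin{equation}\label{R}
|g_m(k)-g_m(0)-a(k)\sigma^{-2}\nabla^2g_m(0)|\le Ca(k)^{1+\epsilon}m^{1+\epsilon-\theta}\qquad(m\ge2).
\end{equation}

\subsection{Main results}

Let $\bar m=\sum_mmg_m(0)$. We define
\[
A=\frac{E_0(1)}{\bar m},\qquad\lambda(k)=\frac{F_k(1)}{\bar m},\qquad
v=-\frac{\sum_m\nabla^2g_m(0)}{\sigma^2\bar m},
\]
the last of these when the derivatives exist. The errors involve
\[
\rho_n=\frac1n\sum_{m=1}^nm^{2-\theta}\asymp
\begin{cases}n^{2-\theta}&(2<\theta<3),\\ n^{-1}\log(n+1)&(\theta=3),\\ n^{-1}&(\theta>3).\end{cases}
\]

\begin{theorem}\label{thm1}
Suppose that Assumption~C holds. There are $C,c>0$, depending only on $\theta$ and $M$, such that the following hold for all $n\ge1$ and $k\in\T$.

\noindent(a) We have $ca(k)\le\lambda(k)\le Ca(k)$, $|f_n(0)-A|\le C\beta n^{2-\theta}$, and
\begin{equation}\label{main}
\big|f_n(k)-Ae^{-n\lambda(k)}\big|\le C\rho_n\,na(k)\,e^{-cna(k)}+\frac{Cn^{2-\theta}}{(1+na(k))^2}.
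\end{equation}
(b) If $\T$ contains a neighbourhood of $0$, $0<\sigma^2<\infty$, and the $e_m,g_m$ are twice differentiable at $k=0$, then
\[
|\nabla^2f_n(0)+Av\sigma^2n|\le C\beta\sigma^2n\rho_n.
\]
(c) The bounds \eqref{F} hold for all $m\ge1$, with $K=C$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\eta\in(0,1]$, and suppose that $a(k)\le2-\eta$ for all $k$. There are $K,M,\beta_0>0$, depending only on $\theta$ and $\eta$, with the following property. If Assumption~I$(K,\beta)$ holds with $0<\beta\le\beta_0$, then Assumption~C holds at some $z_c\in[1-\beta,1+\beta]$, with these $\beta,M$ and with $\T=[-\pi,\pi]^d$.
\end{theorem}

We check in Section~\ref{sec-compare} that, for large $L$, the assumptions of \cite{HS02} or \cite{HHS08} imply the hypotheses of Theorem~\ref{thm2} as well as Assumption~R. In that case $A$ and $v$ are $1+O(\beta)$, and part~(b) replaces $n^{-\delta}$ by $\rho_n$ in \eqref{old2}. Part~(c) is a pointwise bound from which the norm bounds of those papers follow by integration.

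Theorems~\ref{thm1}(a,c) and~\ref{thm2} require no moment of $D$ and no derivative in $z$. For instance, if $[g_m(0)-g_m(k)]/a(k)$ converges as $k\to0$ for each $m$, then so does $\lambda(k)/a(k)$, and \eqref{main} transfers a stable limit law from $D$ to $f_n$. Such laws were proved for particular long-range models in \cite{CS08,Hey11}.

For the Gaussian form of \eqref{main}, let $\rho_{n,\epsilon}=n^{-\epsilon}\sum_{m=1}^nm^{1+\epsilon-\theta}$. This has the order of $\rho_n$ if $\epsilon=1$ or $\epsilon>\theta-2$. Let $p_n$ be the inverse Fourier transform of $f_n$, and let
\[
\varphi_n(x)=\Big(\frac d{2\pi v\sigma^2n}\Big)^{d/2}\exp\Big(-\frac{d|x|^2}{2v\sigma^2n}\Big).
\]

\begin{cor}\label{cor}
Suppose that Assumptions~C and R hold.

\noindent(a) Uniformly in $k\in\T$, with constants that may depend on those in both assumptions,
\begin{equation}\label{gauss}
f_n(k)=Ae^{-v\sigma^2n|k|^2/2d}+O\big(\rho_{n,\epsilon}\,n|k|^2e^{-cn|k|^2}\big)+O\Big(\frac{n^{2-\theta}}{(1+n|k|^2)^2}\Big).
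\end{equation}
(b) If $\theta=d/2$, $\T=[-\pi,\pi]^d$ and $\|g_m\|_1+\|e_m\|_1=o(m^{-d/2})$, then
\[
\sup_x|p_n(x)-A\varphi_n(x)|=o(n^{-d/2}).
\]
\end{cor}

The next result identifies the leading corrections.

\begin{prop}\label{sharp}
Suppose that Assumption~C holds, that all $e_m$ vanish, and that $\sum_{m>n}g_m(0)\sim\gamma n^{1-\theta}$ with $\gamma\ne0$. Let $b=-A\gamma/(\theta-2)$. Then
\[
f_n(0)=A\big[1-(b+o(1))n^{2-\theta}\big].
\]
If also $\theta\le3$, the hypotheses of Theorem~\ref{thm1}(b) hold, and $\nabla^2g_m(0)=o(m^{1-\theta})$, then
\[
-\nabla^2f_n(0)/f_n(0)=v\sigma^2n\big[1-((\theta-1)b+o(1))\rho_n\big].
\]
\end{prop}

It follows that the rates in Theorem~\ref{thm1} are optimal. Indeed, the example $g_m=\beta m^{-\theta}$ ($m\ge2$), $e_m=0$, obeys Assumption~I, and the proposition applies to it. In this example Lemma~\ref{wiener} also gives $f_n(k)\sim\beta n^{-\theta}(z_ca(k))^{-2}$ for fixed $k$ with $a(k)>0$, which matches the last term of \eqref{main}. For $\theta>3$, the order $n^{-1}$ is attained in (a) by random walk, and in (b) by random walk with a constant $e_2\ne0$ added. The condition $\theta>2$ is needed too: for $\theta=2$, the renewal theorem gives $f_n(0;z_c)\to0$ in the first example.

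\subsection{Self-avoiding walks and oriented percolation}

\subsubsection{Self-avoiding walks}

Let $c_n(x)$ be the number of $n$-step nearest-neighbour self-avoiding walks in $\Z^d$ from $0$ to $x$. Let $c_n=\sum_xc_n(x)$ and $\mu=\lim c_n^{1/n}$, and let $\langle|\omega(n)|^2\rangle=c_n^{-1}\sum_x|x|^2c_n(x)$. Here $D$ is uniform on the $2d$ neighbours of the origin, so $\sigma=1$.

For $d\ge5$, Hara and Slade \cite{HS92a,HS92b} proved that there are $A,v>0$ with
\begin{equation}\label{HS1}
c_n\sim A\mu^n,\qquad\langle|\omega(n)|^2\rangle\sim vn.
\end{equation}
Their relative errors are $O(n^{-\delta})$, for $\delta<\frac12$ and $\delta<\frac14$ respectively. Following Lawler \cite{Law89}, they also constructed the infinite self-avoiding walk, which is the local limit of the uniform $n$-step walk. Let $h(x)$ be the probability that two independent infinite self-avoiding walks, started at $0$ and at $x$, are disjoint. Let $q_n$ be the number of $n$-step self-avoiding polygons, unrooted, unoriented and counted up to translation.

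\begin{theorem}\label{saw}
Let $d\ge5$.

\noindent(a) Assumptions~C and R hold for $f_n=\mu^{-n}\hat c_n$, with $\theta=d/2$, $\epsilon=1$ and $\T=\{k:\hat D(k)\ge0\}$. In particular, \eqref{gauss} holds with $\rho_{n,\epsilon}=\rho_n$.

\noindent(b) Uniformly in $x\in\Z^d$ with $\|x\|_1\equiv n\pmod2$,
\begin{equation}\label{lclt}
\mu^{-n}c_n(x)=2Ah(x)\varphi_n(x)+o(1)\,n^{-d/2}e^{-c|x|^2/n}.
\end{equation}
Moreover $h(x)>0$ for $x\ne0$, and $h(x)\to1$ as $|x|\to\infty$.

\noindent(c) As $n\to\infty$ through even integers,
\[
q_n\sim\Big(\frac d{2\pi v}\Big)^{d/2}\mu^nn^{-d/2-1}.
\]
(d) There is a $b=b(d)>0$ such that $c_n=A\mu^n[1-(b+o(1))n^{-(d-4)/2}]$, and
\[
\langle|\omega(n)|^2\rangle=vn-
\begin{cases}(3bv+o(1))\sqrt n&(d=5),\\ (2bv+o(1))\log n&(d=6),\\ O(1)&(d\ge7).\end{cases}
\]
\end{theorem}

It was pointed out in \cite{HS02} that the usual local central limit theorem fails, since $c_n(0)=0$. The factor $h$ describes this failure exactly. Parts (b) and (c) establish the hyperscaling prediction $c_n(x)\sim\mathrm{const}(x)\,\mu^nn^{-d/2}$ discussed in \cite{MS93}. To our knowledge, even the upper bound $c_n(x)\le C\mu^nn^{-d/2}$ had been proved for strictly self-avoiding walks only in sufficiently high dimensions or for spread-out models \cite{MS93,HS02}. For all $d\ge5$, it was shown in \cite{HS92a} that $\sup_x\sum_nn^t\mu^{-n}c_n(x)<\infty$ when $t<(d-2)/2$.

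For weakly self-avoiding walk with small interaction, upper bounds of the orders in (d) appear in \cite{HHS98}. For the same model, \cite{BR01} gives a pointwise estimate with Gaussian tails, whose error near the origin has the order of the main term. A correction of order $n^{-(d-4)/2}$ was predicted and studied numerically in \cite{OP01}. The results of \cite{Hara08,LS26,DMPS26} on the two-point function concern $\sum_nc_n(x)z^n$, rather than fixed $n$.

Our proof uses the computer-assisted estimates of \cite{HS92a,HS92b}, stated in Section~\ref{sec-input}, and needs no further computation. We do not obtain a rate for the $o(1)$ in \eqref{lclt}.

\subsubsection{Oriented percolation}

Let the bonds from $(x,n)$ to $(y,n+1)$ be occupied independently with probability $zD(y-x)$. We take $D=D_L$ to obey Assumption~D of \cite{HS02}; the uniform distribution on a cube of radius $L$ is an example. Let $\tau_n(x)$ be the probability, at the critical point, that an occupied path leads from $(0,0)$ to $(x,n)$. The assumptions of \cite{HS02} were verified for this model in \cite{HS03}, so the results above apply. In this case the averaging can be removed without any correction factor.

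\begin{theorem}\label{op}
For $d>4$ and $L$ sufficiently large, $\sup_x|\tau_n(x)-A\varphi_n(x)|=o(n^{-d/2})$.
\end{theorem}

\subsection{Organisation}

Section~\ref{sec-crit} treats the recursion at a critical point, and proves Theorem~\ref{thm1}, Corollary~\ref{cor} and Proposition~\ref{sharp}. The induction that proves Theorem~\ref{thm2} is in Section~\ref{sec-ind}. Theorems~\ref{saw} and~\ref{op} are proved in Sections~\ref{sec-saw} and~\ref{sec-op}.

\section{The recursion at the critical point}\label{sec-crit}

\subsection{Convolution bounds}

For $t\in[0,1]$ and a power series $U(s)=\sum_{n\ge0}u_ns^n$, let
\[
w_n=w_n(t)=\frac{(n+1)^{1-\theta}}{1+nt},\qquad\|U\|_{(t)}=\sup_{n\ge0}\frac{|u_n|}{w_n}.
\]
We have $\sum_nw_n\le C$, and $w_j\le3^\theta w_n$ for $j\ge n/3$. Hence $\|UV\|_{(t)}\le C\|U\|_{(t)}\|V\|_{(t)}$, uniformly in $t$. For a fixed weight the next lemma is classical (cf.\ \cite{CNW73}). We include a proof to obtain uniformity.

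\begin{lemma}\label{wiener}
Suppose that $\|U\|_{(t)}\le M$, and that $|U(s)|\ge1/M$ for $|s|\le1$. Then $Y=1/U=\sum y_ns^n$ obeys $\|Y\|_{(t)}\le C(\theta,M)$. If also $u_n/w_n\to\gamma$, then $y_n/w_n\to-\gamma/U(1)^2$.
\end{lemma}

\begin{proof}
The series with $\|U\|_{(0)}\le M$ and $|U|\ge1/M$ on the closed disk form a compact subset of the Banach algebra $\ell^1$. Each is invertible by Wiener's lemma, and inversion is continuous. Thus $\sum_n|y_n|\le C(\theta,M)$.

From $Y'=-Y^2U'$ we obtain
\begin{equation}\label{der}
y_n=-\frac1n\sum_{i+j+l=n}y_iy_j\,lu_l.
\end{equation}
Let $B_n=\max_{j\le n}|y_j|/w_j$. The terms with $l\ge n/3$ contribute at most $Cw_n$. In the other terms $i$ or $j$ is at least $n/3$. Since $\sum_{l\le n}lw_l\le n\rho_n$, they contribute at most $C\rho_nB_nw_n$. Choose $n_0$ so that $C\rho_n\le\frac12$ for $n\ge n_0$. For $n<n_0$ we have $|y_n|/w_n\le Cn_0^\theta$. Therefore $B_n\le C+\frac12B_n$ for all $n$, which proves the first claim.

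The terms of \eqref{der} with $l<n/3$ now sum to $o(w_n)$. Dominated convergence applies to the rest, and gives the second claim.
\end{proof}

\begin{lemma}\label{geom}
Let $t\in(0,1]$, $N=\lfloor1/t\rfloor$, $t/M\le\xi\le Mt$ and $i\in\{0,1\}$. If $|y_j|\le(j+1)^{i-\theta}(1+jt)^{-i}$ for all $j\ge0$, then for all $n\ge0$,
\[
\Big|\sum_{j=0}^ny_je^{-(n-j)\xi}-e^{-n\xi}\sum_{j=0}^Ny_je^{j\xi}\Big|\le C(\theta,M)\frac{(n+1)^{i+1-\theta}}{(1+nt)^{i+1}}.
\]
\end{lemma}

\begin{proof}
If $n\le N$, then $1+nt\le2$ and the left side is at most $e^M\sum_{j>n}(j+1)^{i-\theta}$. If $n>N$, then $nt>1$. Splitting the sum at $j=n/2$, we bound the left side by
\[
t^{-i}\sum_{N<j\le n}j^{-\theta}e^{-(n-j)\xi}\le Ct^{-i}\big[n^{-\theta}t^{-1}+t^{\theta-1}e^{-n\xi/2}\big]\le Ct^{-i-1}n^{-\theta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Since $F_0(1)=0$, we have $|z-1|\le\beta$. So \eqref{G} holds for all $m\ge1$ with $C$ in place of $\beta$. On $[0,1)$ the function $F_k$ is real and has no zero, and $F_k(0)=1$, so it is positive there. By \eqref{G} and \eqref{IR},
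\[
c\le\bar m=\lim_{s\uparrow1}\frac{F_0(s)}{1-s}\le C,\qquad ca(k)\le F_k(1)\le Ca(k).
\]
This proves the bounds on $\lambda$. We write $a=a(k)$ and $\lambda=\lambda(k)$, and note that $\rho_n\ge n^{-1}\vee n^{2-\theta}$.

\medskip\noindent{\em Proof of (a) when $a=0$.}
By \eqref{G} we may take $k=0$. Then $F_0=(1-s)U$ with $u_n=\sum_{m>n}g_m(0)$. We have $U(1)=\bar m$, $\|U-1\|_{(0)}\le C\beta$ and $|U|\ge1/M$. Lemma~\ref{wiener} gives $\|1/U\|_{(0)}\le C$, and hence
\begin{equation}\label{k0}
\|1/U-1\|_{(0)}\le C\beta,\qquad\|E_0/U-1\|_{(0)}\le C\beta.
\end{equation}
The coefficients of $E_0/U$ have sum $A$ and $n$th partial sum $f_n(0)$. So $|f_n(0)-A|\le C\beta n^{2-\theta}$.

\medskip\noindent{\em Proof of (a) when $0<a\le a_0$.}
Here $a_0\le1$ is a small constant, and we set $N=\lfloor1/a\rfloor$. By \eqref{G},
\begin{gather*}
\sum_{m\le N}g_m(k)=1-\bar m\lambda+O(N^{1-\theta}),\qquad\sum_{m\le N}mg_m(k)=\bar m+O(\rho_N),\\
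\sum_{m\le N}m^2|g_m(k)|\le CN\rho_N.
\end{gather*}
Therefore, uniformly in $\xi\in[0,2\lambda]$,
\[
\sum_{m\le N}g_m(k)e^{m\xi}=1+\bar m(\xi-\lambda)+O(a\rho_N).
\]
If $a_0$ is small enough, the intermediate value theorem provides $\xi\in[\lambda/2,2\lambda]$ with
\begin{equation}\label{root}
\sum_{m\le N}g_m(k)e^{m\xi}=1,\qquad\xi=\lambda+O(a\rho_N).
\end{equation}

Let $U_k(s)=F_k(s)/(1-e^{-\xi}s)$. Apply Lemma~\ref{geom}, with $t=a$ and $i=0$, to the coefficients of $F_k$. The subtracted term vanishes by \eqref{root}, so $\|U_k\|_{(a)}\le C$. Since $|1-e^{-\xi}s|\le|1-s|+\xi$, \eqref{IR} gives $|U_k|\ge c$ on the closed disk. By Lemma~\ref{wiener}, the series $Y=E_k/U_k=\sum y_js^j$ obeys $\|Y\|_{(a)}\le C$.

Now $f_n(k)=\sum_{j\le n}y_je^{-(n-j)\xi}$. So Lemma~\ref{geom}, with $i=1$, gives
\begin{equation}\label{pole}
f_n(k)=A_ke^{-n\xi}+O\Big(\frac{n^{2-\theta}}{(1+na)^2}\Big),\qquad A_k=\sum_{j\le N}y_je^{j\xi}.
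\end{equation}
We have
\[
|A_k-Y(1)|\le Ca\sum_{j\le N}j|y_j|+\sum_{j>N}|y_j|\le C\rho_N.
\]
Also $Y(1)=E_k(1)(1-e^{-\xi})/(\bar m\lambda)=A+O(\rho_N)$, by \eqref{root} and because $E_k(1)=E_0(1)+O(a)$ and $a\le\rho_N$. It follows that
\[
|A_ke^{-n\xi}-Ae^{-n\lambda}|\le C\rho_N(1+na)e^{-n\lambda/2}\le C\rho_Ne^{-cna}.
\]
Finally, $N\rho_N\le n\rho_n+Nn^{2-\theta}$ for every $n$, so $\rho_N\le2na\rho_n+n^{2-\theta}$. With \eqref{pole}, this proves \eqref{main}.

\medskip\noindent{\em Proof of (a) when $a>a_0$.}
Lemma~\ref{wiener} applies to $F_k$ itself with $t=1$, and gives $|f_n(k)|\le Cn^{-\theta}$. The same bound holds for $Ae^{-n\lambda}$. Since $a\le2$, \eqref{main} follows.

\medskip\noindent{\em Proof of (b).}
By \eqref{G}, the gradients of $g_m$ and $e_m$ vanish at $0$, and for $m\ge2$ their Laplacians there are at most $\beta\sigma^2m^{1-\theta}$ in absolute value. Let
\[
T=-\sigma^{-2}\sum_m\nabla^2g_m(0)s^m,\qquad S=-\sigma^{-2}\sum_m\nabla^2e_m(0)s^m.
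\]
Then $\|T-s\|_{(0)}+\|S\|_{(0)}\le C\beta$. Differentiating the formal series $E_k/F_k$ gives
\begin{equation}\label{W}
-\sigma^{-2}\sum_n\nabla^2f_n(0)s^n=\frac{W(s)}{(1-s)^2},\qquad W=\frac{E_0T}{U^2}+\frac{(1-s)S}U.
\end{equation}
By \eqref{k0}, $\|W-s\|_{(0)}\le C\beta$. Also $W(1)=Av$. Writing $W=\sum W_js^j$, the coefficient of $s^n$ in \eqref{W} is therefore
\[
\sum_{j\le n}(n+1-j)W_j=nW(1)+O\Big(\beta\sum_{j\ge1}(j\wedge n)j^{1-\theta}\Big)=Avn+O(\beta n\rho_n).
\]

\noindent{\em Proof of (c).}
The first bound of \eqref{F} follows from (a). For the second, write
\[
\frac{E_k}{F_k}-\frac{E_0}{F_0}=(E_k-E_0)\frac1{F_k}+(F_0-F_k)\frac1{F_k}\frac{E_0}{F_0}.
\]
The coefficients of $E_k-E_0$ and of $F_0-F_k$ have $\ell^1$ norm at most $Ca$. Those of $E_0/F_0$ and $1/F_k$ are bounded, by (a) applied with and without the $e_m$. Hence $|f_n(k)-f_n(0)|\le Cna$. \qed

\subsection{Proof of Corollary~\ref{cor}}

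We use \eqref{R} for $m\le n$ and \eqref{G} for $m>n$, to obtain
\[
|\lambda-va|\le Ca\big[(na)^\epsilon\rho_{n,\epsilon}+n^{2-\theta}\big].
\]
In particular $v=\lim_{k\to0}\lambda/a>0$. Since $\rho_{n,\epsilon}\ge\rho_n\vee n^{-\epsilon}$, Assumption~R now gives
\[
n\big|\lambda-v\sigma^2|k|^2/2d\big|\le C\rho_{n,\epsilon}\,n|k|^2(1+n|k|^2).
\]
Part (a) follows from \eqref{main} and the inequality $|e^{-x}-e^{-y}|\le|x-y|e^{-(x\wedge y)}$.

For (b), it suffices to show that $f_n(k)-Ae^{-v\sigma^2n|k|^2/2d}$ has $L^1$ norm $o(n^{-d/2})$. Fix $\delta>0$. By (a), the region $|k|\le\delta$ contributes at most $C(\rho_{n,\epsilon}+\delta^{d-4})n^{-d/2}$. For $|k|>\delta$ the Gaussian is exponentially small. In that region, Lemma~\ref{wiener} with $t=1$ bounds the $n$th coefficients of $1/F_k$ and $E_k/F_k^2$ by $C_\delta(n+1)^{-\theta}$. Differentiating $E_k/F_k$ in $s$, we find
\[
|f_n(k)|\le\frac{C_\delta}n\sum_{m=1}^nm\big(|g_m(k)|+|e_m(k)|\big)(n-m+1)^{-\theta}.
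\]
After integration over $k$, the terms with $m\le n/2$ give $O(n^{-\theta-1})$, and the others give $o(n^{-\theta})$. Now let $n\to\infty$ and then $\delta\to0$. \qed

\subsection{Proof of Proposition~\ref{sharp}}

We have $u_n\sim\gamma n^{1-\theta}$ and $U(1)=1/A$. By Lemma~\ref{wiener}, the coefficients of $Y=1/U$ obey $y_n\sim Ab(\theta-2)n^{1-\theta}$. The first claim follows, since $f_n(0)=A-\sum_{j>n}y_j$.

In \eqref{W} we now have $W=TY^2$, where $T(1)=v/A$ and the coefficients of $T$ are $o(n^{1-\theta})$. Dominated convergence gives $W_n\sim2T(1)Y(1)y_n=2vy_n$. Thus $\sum_{j\le l}W_j=Av[1-(2b+o(1))l^{2-\theta}]$. For $\theta\le3$ we have $n\rho_n\to\infty$, so summation over $l\le n$ yields
\[
-\nabla^2f_n(0)=Av\sigma^2n\big[1-(2b+o(1))\rho_n\big].
\]
Divide by $f_n(0)$, and use $n^{2-\theta}=(3-\theta+o(1))\rho_n$. \qed

\section{The induction}\label{sec-ind}

\subsection{The infrared bound for small $\beta$}

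\begin{lemma}\label{small}
Suppose that $a\le2-\eta$, that $F_0(1)=0$, and that \eqref{G} holds for all $k$ and all $m\ge2$. If $\beta\le\beta_0(\theta,\eta)$, then Assumption~C holds with $\T=[-\pi,\pi]^d$ and $M=20/\eta$.
\end{lemma}

\begin{proof}
Since $F_0(1)=0$, we have $z\ge1-\beta\ge\frac12$ and
\[
F_k(s)=z(1-s\hat D(k))+\sum_{m\ge2}\big[g_m(0)(1-s^m)+(g_m(0)-g_m(k))s^m\big].
\]
The sum has absolute value at most $C(\theta)\beta(|1-s|+a)$. Also $|1-s\hat D|\ge1-|\hat D|\ge\eta a/2$, so
\[
|1-s|+a\le|1-s\hat D|+2a\le(5/\eta)|1-s\hat D|.
\]
Hence $|F_k(s)|\ge(\eta/10-C(\theta)\beta)(|1-s|+a)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

Take $\beta_0$ and $M$ from Lemma~\ref{small}, and then $K$ from Theorem~\ref{thm1}(c). We locate $z_c$ by nested intervals, as in \cite{HS02}. The intervals are chosen using continuity alone, in the manner of Bleher and Sinai \cite{BS73}. Let
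\[
\zeta_n(z)=\sum_{m=1}^ng_m(0;z)-1,\qquad t_n=\beta\sum_{m>n}m^{-\theta}.
\]
The induction hypotheses concern an interval $I_n=[l_n,r_n]\subset[1-\beta,1+\beta]$.
\begin{description}
\item[(H1)] $\zeta_n(l_n)=-t_n$, $\zeta_n(r_n)=t_n$, and $|\zeta_n|\le t_n$ on $I_n$.
\item[(H2)] The bounds \eqref{G} hold for $z\in I_n$, all $k$, and $2\le m\le n$.
\end{description}
They hold for $n=1$ with $I_1=[1-t_1,1+t_1]$, since $\zeta_1=z-1$ and $t_1<\beta$.

\medskip\noindent{\em Advancement of (H2).}
Fix $z\in I_n$. For $m>n$, replace $e_m$ by $0$ and $g_m$ by the constant $-\beta m^{-\theta}\zeta_n(z)/t_n$. This does not change $f_1,\dots,f_n$. By (H1) and (H2), the new coefficients obey the hypotheses of Lemma~\ref{small}. So Theorem~\ref{thm1}(c) gives \eqref{F} for $m\le n$. By Assumption~I, the original coefficients obey \eqref{G} on $I_n$ for $2\le m\le n+1$, and $\zeta_{n+1}$ is continuous on $I_n$.

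\medskip\noindent{\em Advancement of (H1).}
On $I_n$ we now have $|\zeta_{n+1}-\zeta_n|\le t_n-t_{n+1}$. Hence $\zeta_{n+1}(l_n)\le-t_{n+1}$ and $\zeta_{n+1}(r_n)\ge t_{n+1}$. Let $r_{n+1}$ be the first point of $I_n$ at which $\zeta_{n+1}=t_{n+1}$. Let $l_{n+1}$ be the last point before it at which $\zeta_{n+1}=-t_{n+1}$. Then (H1) and (H2) hold for $I_{n+1}\subset I_n$.

\medskip
At any $z_c\in\bigcap_nI_n$, the bounds \eqref{G} hold for all $m\ge2$, and $F_0(1)=-\lim\zeta_n=0$. Lemma~\ref{small} completes the proof. \qed

\subsection{Comparison with the earlier assumptions}\label{sec-compare}

Assumption~D of \cite{HS02,HHS08} includes $a\le2-\eta$ and $\|D\|_\infty\le CL^{-d}$, whence $\|\hat D^2\|_1\le CL^{-d}$. It also requires that $a(k)\asymp L^2|k|^2$ for $\|k\|_\infty\le1/L$, and that $a(k)>\eta$ otherwise. Integrating separately over these two regions gives, for $p\ge1$ and $0\le t<d/2p$,
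\[
\|\hat D^2e^{-ma/K}\|_p\le CL^{-d/p}m^{-d/2p},\qquad\|\hat D^2a^{-t}\|_p\le CL^{-d/p}.
\]
For $t\le2$ we have $(1+ma)^{-2}\le(ma)^{-t}$. Take $t=2$ if $d/2p>2$, and $t$ slightly less than $d/2p$ otherwise. Then \eqref{F} implies, with $C$ independent of $L$,
\[
\|\hat D^2f_m\|_p\le CL^{-d/p}m^{-(\frac d{2p}\wedge\theta)},\qquad|f_m(0)|\le2K,\qquad|\nabla^2f_m(0)|\le K\sigma^2m.
\]

These are the hypotheses in Assumptions~E and G of those papers. Their conclusions include \eqref{G}, with $\beta\to0$ as $L\to\infty$, and the differentiability of $g_m(0;z)$ in $z$. Thus Assumption~I holds for large $L$. Their conclusions also include \eqref{R}, with $\epsilon$ replaced by $\epsilon\wedge1$. The rest of Assumption~R follows from their conditions on $D$.

At the particular critical point constructed in \cite{HS02,HHS08}, it is proved there that $F_0(1)=0$ and that all these bounds hold. By Lemma~\ref{small}, Assumptions~C and R hold at that point.

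\section{Self-avoiding walks}\label{sec-saw}

In this section $d\ge5$, $\theta=d/2$, $p_n=\mu^{-n}c_n(\cdot)$ and $\T=\{\hat D\ge0\}$. We often use $p_{n+m}\le p_n*p_m$, and the bounds $\|p_n\|_1\le C$ and $\||x|^2p_n\|_1\le Cn$ from \eqref{HS1}. With $\vec\pi=(\pi,\dots,\pi)$, parity gives $f_n(k+\vec\pi)=(-1)^nf_n(k)$. The sets $\T$ and $\T+\vec\pi$ partition the torus up to a null set. The unit vectors are denoted $\ue_1,\dots,\ue_d$.

\subsection{Known results and diagrammatic bounds}\label{sec-input}

We recall the lace expansion from \cite{BS85} and \cite[Chapter~5]{MS93}. For a nearest-neighbour walk $\omega$, let $\sK[i,j]$ be the indicator that $\omega(i),\dots,\omega(j)$ are distinct. There are functions $\sJ[i,j]$ of the steps between times $i$ and $j$, with $\sJ[i,i+1]=1$, such that
\begin{equation}\label{KJ}
\sK[0,n]=\sum_{0=t_0<\dots<t_r=n}\ \prod_{l=1}^r\sJ[t_{l-1},t_l].
\end{equation}
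They are invariant under lattice symmetries and time reversal. Let $\pi_m(x)$ and $\bar\pi_m(x)$ be the sums of $\mu^{-m}\sJ[0,m]$ and $\mu^{-m}|\sJ[0,m]|$ over $m$-step walks from $0$ to $x$. Then \eqref{rec} holds with $g_m=\hat\pi_m$, $e_m=0$ and $z=2d/\mu$. For $m\ge2$, the standard bound on laces with $N$ edges gives
\begin{equation}\label{diag}
\bar\pi_m(x)\le\delta_{0,x}(p_1*p_{m-1})(0)+\sum_{N\ge2}\ \sum_{m_1+\dots+m_{2N-1}=m}\ \sum_{u_1+\dots+u_{N-1}=x}\ \prod_{i=1}^{2N-1}p_{m_i}(y_i).
\end{equation}
Here $m_i\ge0$, with $m_i\ge1$ for even $i$. The displacements of the lines are $y_{2j}=u_j$ and $y_{2j-1}=u_{j-1}+u_j$, with $u_0=u_N=0$.

Let $G=\sum_{n\ge0}p_n$ and $H=\sum_{n\ge1}p_n$. Besides \eqref{HS1}, we use two results of Hara and Slade \cite{HS92a,HS92b}, valid for all $d\ge5$:
\begin{equation}\label{HS2}
\|H\|_2\|G\|_2<1,\qquad F_k(1)\ge c|k|^2\quad(k\in[-\pi,\pi]^d).
\end{equation}
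The first is their bound $B(1+B)<1$ on the critical bubble diagram $B=\|H\|_2^2$. The second is their infrared bound (see also \cite{Hara08}).

We also use Kesten's pattern theorem \cite{Kes63}, \cite[Chapter~7]{MS93}, in the following form. Suppose a finite sequence of steps can be repeated indefinitely without self-intersection. Then it occurs at least $cn$ times on all but an exponentially small fraction of the $n$-step self-avoiding walks.

The diagrams in \eqref{diag} have two properties that we need. First, the lines form three disjoint routes from $0$ to $x$:
\begin{equation}\label{routes}
x=\sum_{i\ \mathrm{even}}y_i=\sum_{i\equiv1\ (\mathrm{mod}\ 4)}y_i=\sum_{i\equiv3\ (\mathrm{mod}\ 4)}y_i.
\end{equation}
Second, for nonnegative functions $\phi_i$ and any $j$, there is the usual estimate
\begin{equation}\label{CS}
\sum_{u_1,\dots,u_{N-1}}\ \prod_{i=1}^{2N-1}\phi_i(y_i)\le\|\phi_j\|_\infty\prod_{i\ne j}\|\phi_i\|_2.
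\end{equation}
To see this, bound $\phi_j$ by its supremum. If $j=2l$, then $u_l$ now occurs in only two factors, and we sum over it by the Cauchy--Schwarz inequality. After this step, or at once if $j$ is odd, the remaining factors form two separate chains. The variable at the free end of each chain again occurs in only two factors, so we can continue.

Since $\sum_llp_l\le H*G\le\|H\|_2\|G\|_2$, we may write $m=\sum_jm_j$ in \eqref{diag} and apply \eqref{CS}, to obtain
\begin{equation}\label{first}
\sum_mm\|\bar\pi_m\|_1\le C+C\sum_{N\ge2}N(\|H\|_2\|G\|_2)^N<\infty.
\end{equation}

\subsection{Proof of Theorem~\ref{saw}(a)}

\begin{lemma}
We have $F_0(1)=0$, and \eqref{IR} holds for some $M$.
\end{lemma}

\begin{proof}
By \eqref{first}, $F_k(s)$ is jointly continuous for $|s|\le1$, and so is
\[
\frac{F_k(s)-F_k(1)}{1-s}=\sum_mg_m(k)(1+s+\dots+s^{m-1}).
\]
By \eqref{HS1}, $F_0(s)\sim(1-s)/A$ as $s\uparrow1$. Thus $F_0(1)=0$, and
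\[
F_k(s)=F_k(1)+(1-s)(A^{-1}+o(1))\quad\text{as }(k,s)\to(0,1).
\]
Since $F_k(1)\ge c|k|^2$ and $\mathrm{Re}(1-s)\ge0$, \eqref{IR} holds near $(0,1)$. By compactness, it remains to show that there is no other zero with $k\in\T$.

For $|s|<1$ there is none, because $\sum_nf_n(k)s^n=1/F_k(s)$ converges. For $s=\pm1$ there is none, by \eqref{HS2} and the identity $F_k(-1)=F_{k+\vec\pi}(1)$. Suppose that $|s|=1$ and $s^2\ne1$. We use an exchange of patterns, as in \cite{Kes63,DGHM16}.

Partition $\Z^d$ into the squares $\{y,y+\ue_1,y+\ue_2,y+\ue_1+\ue_2\}$ with $y_1,y_2$ even. Call a square a {\em slot} of a self-avoiding walk if the walk's visits to it consist exactly of one of the paths
\[
(y,\ y+\ue_1)\qquad\text{or}\qquad(y,\ y+\ue_2,\ y+\ue_1+\ue_2,\ y+\ue_1).
\]
Exchanging these paths in a slot preserves self-avoidance, the endpoints and the set of slots. So the walks with $j$ slots fall into classes of size $2^j$. The sum of $w^{|\omega|}$ over a class is $w^l(1+w^2)^j$, where $l$ is the least length in the class.

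Let $w=rs/\mu$ with $\frac12\le r<1$. Since $s^2\ne1$, we have $|1+w^2|\le\alpha(1+|w|^2)$ for some $\alpha<1$ independent of $r$. Writing $j(\omega)$ for the number of slots, we conclude that
\begin{equation}\label{slots}
|F_k(rs)|^{-1}\le\sum_\omega\mu^{-|\omega|}\alpha^{j(\omega)},
\end{equation}
with the sum over all self-avoiding walks from $0$.

Let $V$ denote the three steps $\ue_2,\ue_1,-\ue_2$. The sequence $V,\ue_3,V,\ue_3,\ue_2,V,\ue_3,V,\ue_3$ can be repeated indefinitely. Its four copies of $V$ begin in the four parity classes of $(y_1,y_2)$. So each occurrence contains a slot, and each slot arises in this way from at most four occurrences. By the pattern theorem, the right side of \eqref{slots} is finite. Letting $r\uparrow1$ gives $F_k(s)\ne0$.
\end{proof}

\begin{lemma}
For all $n\ge0$,
\begin{equation}\label{sup}
\|p_n\|_\infty\le C(n+1)^{-d/2},\qquad\||x|^2p_n\|_\infty\le C(n+1)^{1-d/2}.
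\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_nnf_n(k)s^n=-sF_k'(s)/F_k(s)^2$, and $F_k'$ is bounded by \eqref{first}. For $k\in\T\setminus\{0\}$, Cauchy's formula on the unit circle and \eqref{IR} give
\[
n|f_n(k)|\le C\int_{-\pi}^\pi\frac{d\phi}{(|\phi|+a(k))^2}\le\frac C{a(k)}.
\]
Thus $|f_n(k)|\le C/(1+n|k|^2)$ on $\T$. Now cut the walk into $d$ pieces of length $l=\lfloor n/d\rfloor$ and a remainder. This gives
\[
\|p_n\|_\infty\le C\|f_l^d\|_1\le C\int_\T\frac{d^dk}{(1+l|k|^2)^d}\le C(n+1)^{-d/2}.
\]
The second bound follows from $p_n\le p_{\lfloor n/2\rfloor}*p_{\lceil n/2\rceil}$ and $|x|^2\le2|y|^2+2|x-y|^2$.
\end{proof}

\begin{lemma}\label{pi}
There is a $\Psi\in\ell^1(\Z^d)$ such that $\bar\pi_m(x)\le m^{-d/2}\Psi(x)$ for all $m,x$. Moreover $\sum_x|x|^{2r}\bar\pi_m(x)=o(m^{r-d/2})$ for $r=1,2$.
\end{lemma}

\begin{proof}
The first term of \eqref{diag} is at most $Cm^{-d/2}\delta_{0,x}$. In each of the other terms some line $j$ has $m_j\ge m/2N$. We bound its factor by $C(N/m)^{d/2}$. The other $m_i$ determine $m_j$, and we sum over them freely, which produces $H$ on even lines and $G$ on odd lines. The result is $m^{-d/2}$ times a function of $x$ that does not depend on $m$. By \eqref{CS}, this function has $\ell^1$ norm at most $C\sum_NN^{1+d/2}(\|H\|_2\|G\|_2)^N<\infty$.

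For the moments, choose $r$ of the routes \eqref{routes} that avoid line $j$. Along each we use $|x|^2\le N\sum|y_i|^2$. This costs a power of $N$, and puts the weight $|y|^2$ on $r$ distinct lines other than $j$. By \eqref{sup}, each of these lines contributes to \eqref{CS} at most
\[
\sum_{l=1}^m\||y|^2p_l\|_2\le C\sum_{l=1}^m(l\cdot l^{1-d/2})^{1/2}=o(m).\qedhere
\]
\end{proof}

Lemma~\ref{pi}, with Taylor's theorem and lattice symmetry, gives \eqref{G} for some $\beta$, and \eqref{R} with $\epsilon=1$. This proves Theorem~\ref{saw}(a). By Theorem~\ref{thm1}, the constants $A,v$ defined there agree with those of \eqref{HS1}.

\subsection{The Gaussian upper bound}

\begin{lemma}\label{tail}
For all $n\ge1$ and $x\in\Z^d$, $p_n(x)\le Cn^{-d/2}e^{-c|x|^2/n}$.
\end{lemma}

\begin{proof}
Let $Z_n(t)=\sum_xp_n(x)e^{tx_1}$ and $K=\sup_nZ_n(0)$. The function $Z_n(t)$ is submultiplicative in $n$ and, by symmetry, nondecreasing in $t\ge0$. By \eqref{sup},
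\begin{equation}\label{tilt}
\|e^{tx_1}p_l\|_2^2\le C(l+1)^{-d/2}Z_l(2t).
\end{equation}
We prove by induction that $Z_m(\delta/\sqrt m)\le2K$ for all $m$, if $\delta$ is small. This is clear for $m<4$. Let $m\ge4$ and $t=\delta/\sqrt m$. Constants in the induction step are independent of $m$ and $\delta$.

Every $l\le m$ is a sum of at most eight integers not exceeding $m/4$, so $Z_l(2t)\le(2K)^8$. By \eqref{tilt}, the function $H_t=\sum_{l=1}^me^{tx_1}p_l$ obeys
\[
\|H_t\|_2\le e^{\delta R}\|H\|_2+CR^{1-d/4}\qquad\text{for every }R\ge1.
\]
Taking $R$ large and then $\delta$ small, we obtain $\|H_t\|_2\|G\|_2\le1-c$.

In \eqref{diag}, distribute $e^{tx_1}$ over the even lines, and $|x|^2$ over another route. Apply \eqref{CS} with the supremum on the line carrying $|y|^2$. Since $\sum_l\||y|^2p_l\|_\infty<\infty$ by \eqref{sup}, this gives
\[
\sum_{j\le m}\sum_x|x|^2e^{tx_1}\bar\pi_j(x)\le C.
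\]
Let $\Delta_j=\sum_x\pi_j(x)(\cosh(tx_1)-1)$. Since $\cosh y-1\le y^2\cosh y$, we have $\sum_{j\le m}|\Delta_j|\le Ct^2$. The reciprocals of the formal series $\sum Z_n(0)s^n$ and $\sum Z_n(t)s^n$ differ by $\sum\Delta_js^j$. Therefore
\[
Z_m(t)=Z_m(0)+\sum_{i+j+l=m,\ j\ge1}Z_i(t)\Delta_jZ_l(0)\le K+2K^2m\cdot Ct^2.
\]
This is at most $2K$ for small $\delta$, which advances the induction.

Submultiplicativity now gives $Z_n(t)\le Ce^{Cnt^2}$ for $0\le t\le\delta$. For $t>\delta$ the same bound follows from $Z_n(t)\le Ke^{nt}$. Applying \eqref{tilt} to the two halves of the walk, we obtain $e^{tx_1}p_n(x)\le Cn^{-d/2}e^{Cnt^2}$. We may assume that $x_1=\|x\|_\infty$, and we optimise over $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{saw}(b,c)}

Fix $R\ge1$. For $R$-step self-avoiding walks $\alpha,\alpha'$ from $0$, let $p_n^{\alpha,\alpha'}(x)$ be the contribution to $p_n(x)$ from walks with $\omega(j)=\alpha(j)$ and $\omega(n-j)=x+\alpha'(j)$ for $0\le j\le R$. The next lemma is a two-ended version of the construction in \cite{Law89,HS92a}.

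\begin{lemma}\label{ends}
Let $P(\alpha)$ be the probability that the infinite self-avoiding walk begins with $\alpha$. Then
\[
\lim_{n\to\infty}\sup_{k\in\T}\big|\hat p_n^{\alpha,\alpha'}(k)-AP(\alpha)P(\alpha')e^{-vn|k|^2/2d}\big|=0.
\]
\end{lemma}

\begin{proof}
Insert \eqref{KJ} into $\hat p_n^{\alpha,\alpha'}$. The terms with no $t_l$ in $[R,n-R]$ contribute at most $C\sum_{l,l'<R}\|\bar\pi_{n-l-l'}\|_1=o(1)$. In the other terms, let $i$ and $n-j$ be the first and last of the $t_l$ in that interval. Resummation gives
\[
\hat p_n^{\alpha,\alpha'}(k)=\sum_{i,j\ge R,\ i+j\le n}\psi_i^\alpha(k)f_{n-i-j}(k)\psi_j^{\alpha'}(-k)+o(1),
\]
where
\[
\psi_i^\alpha(k)=\mu^{-i}\sum_\omega e^{\mathrm ik\cdot\omega(i)}\sum_{l<R}\sK[0,l]\sJ[l,i],
\]
and $\omega$ ranges over $i$-step walks beginning with $\alpha$. Each $\psi_i^\alpha$ is continuous, and $\sum_i\|\psi_i^\alpha\|_\infty\le CR\sum_m\|\bar\pi_m\|_1<\infty$.

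By \eqref{gauss}, for fixed $i,j$ the summand equals $A\psi_i^\alpha(0)\psi_j^{\alpha'}(0)e^{-vn|k|^2/2d}+o(1)$, uniformly on $\T$. Dominated convergence proves the claim with $\tilde P(\alpha)=\sum_i\psi_i^\alpha(0)$ in place of $P(\alpha)$. Setting $k=0$ and summing over $\alpha'$ gives $P(\alpha)=\tilde P(\alpha)\sum_{\alpha'}\tilde P(\alpha')$. A further sum over $\alpha$ shows that $\sum\tilde P=\pm1$. So $\tilde P(\alpha)\tilde P(\alpha')=P(\alpha)P(\alpha')$.
\end{proof}

\noindent{\em The function $h$.}
For a uniform self-avoiding walk $X$ of any length, and hence also for the infinite walk,
\begin{equation}\label{incr}
\Pb(X_j-X_i=y)\le Cp_{j-i}(y)\qquad(i\le j).
\end{equation}
Let $X,X'$ be two independent such walks from $0$. Then
\begin{equation}\label{meet}
\Pb(X_i=x+X'_j)\le C(p_i*p_j)(x)\le C(1+i+j)^{-d/2}.
\end{equation}
It follows that $1-h(x)\le C(G*G)(x)$, which tends to $0$ as $|x|\to\infty$ because $G\in\ell^2$.

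The sum of \eqref{meet} over $i\vee j>R$ is $O(R^{2-d/2})$. Thus the probability $h_R(x)$ that the first $R$ steps of the two infinite walks are disjoint converges to $h(x)$, uniformly in $x$. For the same reason, $h(x)$ is the limit of the corresponding probability for two finite walks whose lengths tend to infinity. In particular,
\begin{equation}\label{he}
h(\ue_1)=\lim_{n\to\infty}\frac{c_{2n+1}}{2d\,c_n^2}=\frac\mu{2dA}.
\end{equation}
Similarly, let $\nu_R$ be the probability that the first $R$ steps of two independent infinite walks from $0$ meet only at $0$. Then $\nu_R\to\lim c_{2n}/c_n^2=1/A$.

Let $x\ne0$. A shortest path from $0$ to $x$ can be repeated indefinitely. By the pattern theorem, there is a time $i\in[cn,(1-c)n]$ at which it occurs on at least a fraction $c$ of the $n$-step walks. Deleting it leaves, after translation, disjoint walks from $0$ and $x$ of lengths $i$ and $i'=n-i-\|x\|_1$. This map is injective, so $h(x)\ge c\lim c_n/(c_ic_{i'})>0$.

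\medskip\noindent{\em Reduction to local constraints.}
Write $n=n_1+n_2+n_3$ with $n_i\ge\lfloor n/3\rfloor$, and set $T_1=n_1$ and $T_2=n_1+n_2$. Call times $s<t$ {\em close} if both are within $R$ of $T_1$, or both are within $R$ of $T_2$, or $s\le R$ and $t\ge n-R$. Consider the $n$-step walks from $0$ to $x$ whose three pieces, cut at $T_1$ and $T_2$, are each self-avoiding. Let $p_{n,R}(x)$ be $\mu^{-n}$ times the number of these for which $\omega(s)\ne\omega(t)$ whenever $s,t$ are close.

A walk counted by $p_{n,R}(x)$ but not by $p_n(x)$ has $\omega(s)=\omega(t)$, with $s<T_i<t$ for some $i$. Since $s,t$ are not close, $l=t-s$ obeys $R<l<n-R$. For given $l$ there are at most $2(l\wedge(n-l))$ such pairs. Cut the walk at $s,t,T_1,T_2$ into at most five self-avoiding pieces. Those inside $[s,t]$ have total length $l$ and total displacement $0$. The others have total length $n-l$ and total displacement $x$. In each group we apply \eqref{sup} to the longest piece and the $\ell^1$ bound to the rest. This gives
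\begin{equation}\label{local}
0\le p_{n,R}(x)-p_n(x)\le C\sum_{R<l<n-R}\frac{l\wedge(n-l)}{l^{d/2}(n-l)^{d/2}}\le CR^{2-d/2}n^{-d/2}.
\end{equation}

\noindent{\em The main term.}
The close constraints involve only the six ends of the pieces. Thus
\begin{equation}\label{three}
p_{n,R}(x)=\sum\big(p_{n_1}^{\alpha_1,\alpha_1'}*p_{n_2}^{\alpha_2,\alpha_2'}*p_{n_3}^{\alpha_3,\alpha_3'}\big)(x),
\end{equation}
where the finite sum is over ends with $\alpha_1'\cap\alpha_2=\alpha_2'\cap\alpha_3=\{0\}$ and $\alpha_1\cap(x+\alpha_3')=\emptyset$.

Let $\|x\|_1\equiv n\pmod2$. By parity, each convolution in \eqref{three} is twice its inverse Fourier integral over $\T$. We replace the three factors in that integral, one at a time, by the Gaussians of Lemma~\ref{ends}. The factors and the Gaussians all have $L^2$ norm $O(n^{-d/4})$, by \eqref{sup}. So each replacement costs $o(1)\,n^{-d/4}n^{-d/4}$, uniformly in $x$. Performing the Gaussian integral and summing over the ends, we obtain
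\[
p_{n,R}(x)=2A^3\nu_R^2h_R(x)\varphi_n(x)+o(n^{-d/2}).
\]

Let $n\to\infty$ and then $R\to\infty$. By \eqref{local}, $p_n(x)-2Ah(x)\varphi_n(x)=o(n^{-d/2})$ uniformly in $x$. By Lemma~\ref{tail} this difference is also $O(n^{-d/2}e^{-c|x|^2/n})$. The geometric mean of the two bounds gives \eqref{lclt}.

Finally, $2nq_n=2d\,c_{n-1}(\ue_1)$ for even $n\ge4$. So (c) follows from \eqref{lclt} and \eqref{he}. \qed

\subsection{Proof of Theorem~\ref{saw}(d)}

We will show that $\sum_{m>n}g_m(0)\sim\gamma n^{1-d/2}$ with $\gamma<0$. Since $\nabla^2g_m(0)=o(m^{1-d/2})$ by Lemma~\ref{pi}, part (d) then follows from Proposition~\ref{sharp} and, for $d\ge7$, Theorem~\ref{thm1}(b).

\medskip\noindent{\em The asymptotics of $\pi_n$.}
Define $Q_j$ by $\sum_j\hat Q_j(k)s^j=F_k(s)^2$, and let $Q=\sum_jQ_j$. By Lemma~\ref{pi}, $\|Q_j\|_1\le C(j+1)^{-d/2}$. Also $Q_j$ is supported on sites with the parity of $j$, and $\hat Q(k)=F_k(1)^2$. The identity $-F_k'=F_k^2(1/F_k)'$ reads
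\[
\pi_n=\sum_{j<n}\frac{n-j}n\,Q_j*p_{n-j}.
\]
The terms with $j>n/2$ sum to $O(n^{-d/2-1})$, by \eqref{sup}. To the others we apply \eqref{lclt} and dominated convergence. Let $\kappa=Q*(1-h)$, which equals $-Q*h$ because $\hat Q(0)=0$. For each $x$, exactly one of $n$ and $n+1$ has the parity of $x$, and we find
\[
n^{d/2}\big(\pi_n(x)+\pi_{n+1}(x)\big)\to-2A\varphi_1(0)\kappa(x).
\]
The left side is dominated by $2\Psi$. So $\kappa\in\ell^1$, and we may sum over $x$. It follows that
\[
n^{d/2-1}\sum_{m>n}g_m(0)\to\gamma=-\frac{A\varphi_1(0)\hat\kappa(0)}{d/2-1}.
\]
It remains to prove that $\hat\kappa(0)>0$.

\medskip\noindent{\em A formula for $1-h$.}
By \eqref{HS2} and $d>4$, the function $\hat\kappa/\hat Q$ is integrable. Let $\chi$ be the difference between $1-h$ and the inverse Fourier transform of $\hat\kappa/\hat Q$. Then $\chi$ tends to $0$ at infinity, and $Q*\chi=0$.

If $\phi$ is a smooth function on the torus that vanishes near $0$, then $\phi/\hat Q$ has summable Fourier coefficients, by the local form of Wiener's lemma. Convolving these with $Q*\chi=0$ shows that $\phi\hat\chi=0$. Thus the distribution $\hat\chi$ is supported at $0$. So $\chi$ is a polynomial, and therefore $\chi=0$.

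As $k\to0$, $\hat Q(k)\sim(v|k|^2/2dA)^2$. By Poisson summation, the Fourier transform of $e^{-|x|^2/2n}$ on $[-\pi,\pi]^d$ is $(2\pi n)^{d/2}e^{-n|k|^2/2}+O(e^{-cn})$. Integrating it against $\hat\kappa/\hat Q$ and rescaling $k$, we obtain a constant $C_0>0$ such that
\begin{equation}\label{virial}
\sum_x(1-h(x))e^{-|x|^2/2n}=(C_0\hat\kappa(0)+o(1))n^2.
\end{equation}

\noindent{\em A second moment bound.}
Let $X,X'$ be independent infinite self-avoiding walks from $0$. Let $N_x$ be the number of pairs $1\le i,j\le n$ with $X_i-X_j'=x$. Then $\Pb(N_x>0)\le1-h(x)$. By \eqref{incr}, $\Eb|X_i-X_j'|^2\le Cn$, so Jensen's inequality gives
\[
\sum_x\Eb[N_x]e^{-|x|^2/4n}\ge cn^2.
\]
Also by \eqref{incr},
\[
\sum_x\Eb[N_x^2]=\sum_{i,i',j,j'}\Pb(X_i-X_{i'}=X'_j-X'_{j'})\le Cn^2\|G\|_2^2.
\]
By the Cauchy--Schwarz inequality, the left side of \eqref{virial} is at least $(cn^2)^2/(Cn^2)$. Hence $\hat\kappa(0)>0$. \qed

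\section{Oriented percolation}\label{sec-op}

We prove Theorem~\ref{op}. For this model $e_m=\hat\pi_m$ and $g_m=z_c\hat D\hat\pi_{m-1}$ for $m\ge2$, where $\pi_m$ now denotes the oriented percolation coefficient. By \cite{HS03} and Section~\ref{sec-compare}, Assumptions~C and R hold with $\theta=d/2$. By Corollary~\ref{cor}(b) and Parseval's relation, it suffices to show that $\|\pi_m\|_2=o(m^{-d/2})$.

Let $\tilde\tau_n=z_cD*\tau_{n-1}$ for $n\ge1$. By \cite{HS02,HS03}, with $C$ independent of $L$,
\begin{equation}\label{opb}
\|\tau_n\|_1+\|\tilde\tau_n\|_1\le C,\qquad\|\tilde\tau_n\|_\infty\le CL^{-d}n^{-d/2}.
\end{equation}
We regard $\tau$ and $\tilde\tau$ as functions of $\bx=(x,n)\in\Z^{d+1}$, equal to zero where they have not been defined. Put $t_0=\delta_{\mathbf0}+\tilde\tau$, $t_i=\tilde\tau$ for $i\ge1$, and $r(\bx)=\tau(\bx)+\tau(-\bx)$. The ladder bounds that follow from the BK inequality \cite[Lemma~1]{Sak07} give, for $\bx=(x,m)$,
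\begin{equation}\label{ladder}
|\pi_m(x)|\le\sum_{N\ge0}\ \sum_{\bu_1,\bv_1,\dots,\bu_N,\bv_N}\ \prod_{i=0}^Nt_i(\bu_{i+1}-\bu_i)\,t_i(\bv_{i+1}-\bv_i)\prod_{i=1}^Nr(\bu_i-\bv_i).
\end{equation}
Here $\bu_0=\bv_0=\mathbf0$ and $\bu_{N+1}=\bv_{N+1}=\bx$. The crossed ladders of \cite{Sak07} are included, since $r$ allows both orientations of a rung.

Let
\[
T_i=\sup_{\mathbf y}\sum_{\bu,\bv}t_i(\bu)t_i(\bv)r(\bu-\bv+\mathbf y).
\]
Fix the times $j,l$ of $\bu,\bv$, not both zero. By \eqref{opb}, with the supremum on the longer line, the spatial sum is at most $CL^{-d}(j\vee l)^{-d/2}$. Since $d>4$, we obtain $T_0\le C$, and $T_i\le CL^{-d}\le\frac12$ for $i\ge1$ and large $L$.

In each term of \eqref{ladder}, some increment $\bu_{i+1}-\bu_i$ has time component at least $m/(N+1)$. We bound its factor by $C((N+1)/m)^{d/2}$. What remains is two shorter ladders joined by the single line from $\bv_i$ to $\bv_{i+1}$. It is therefore a space-time convolution $(\Lambda_{N,i}*t_i)(\bx)$. Summing over each of the two ladders from its free end gives $\|\Lambda_{N,i}\|_1\le\prod_{j\ne i}T_j\le C2^{-N}$.

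Hence $\Lambda=\sum_N(N+1)^{d/2}\sum_{i=0}^N\Lambda_{N,i}$ belongs to $\ell^1(\Z^{d+1})$. Since $t_i\le t_0$,
\[
m^{d/2}\|\pi_m\|_2\le C\sum_j\|\Lambda(\cdot,j)\|_1\,\|t_0(\cdot,m-j)\|_2.
\]
By \eqref{opb}, $\|t_0(\cdot,n)\|_2$ is bounded and tends to $0$ as $n\to\infty$. So the right side tends to $0$ by dominated convergence. \qed

\end{document}
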